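# Active particles with fractional rotational Brownian motion: survival in a domain and the limits of active diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A planar swimmer whose orientation is a fractional Brownian motion is known to have a linearly growing mean-squared displacement at long times, for every Hurst exponent $H$. We determine when this effective diffusion also governs confinement. We first show that the whole rescaled trajectory becomes Brownian. We then obtain the exact leading asymptotics of $\ln S$, where $S$ is the probability that a particle without translational noise stays in a domain of size $R$ up to a time $t\gg R^2$. For $H\le\frac12$ and large $R$, the active diffusion coefficient fixes the result. For $H>\frac12$ it does so only up to a critical value of $t^{2H-1}/R^2$, beyond which a smaller, variationally defined coefficient takes over. In a fixed domain, $S$ then decays as a stretched exponential with exponent $(4+2H-4H^2)/(3+2H)$, and we identify the constant in the exponent.

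## 1. Introduction

Microswimmers move persistently over short times and lose their orientation over long ones. Their large-scale motion is therefore usually summarized by one number, the active diffusion coefficient [1, 2]. In complex fluids the orientation can have a long memory, and circular trajectories have been observed without an applied torque [3]. This raises the question of how much of the motion that single number describes.

Gomez-Solano and Sevilla [4] studied a minimal model with memory, in which the swimming angle is a fractional Brownian motion. They computed the velocity autocorrelation and the mean-squared displacement. Their main conclusion is that the latter is asymptotically diffusive for all $0<H<1$, with an explicit coefficient $D_H^{\rm eff}$. Later studies treat fractional motion on the sphere [5] and low-order moments in power-law viscoelastic baths [6]. Dinelli and Muzzeddu [7] derived a general coarse-grained diffusion equation. They note that their derivation does not directly cover fractional noise, although its predictions work well there. Position distributions and first-passage properties have been studied for the memoryless case $H=\frac12$ [8–10]. We know of no corresponding survival result for $H\neq\frac12$.

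In this paper we go from the second moment to the law of the trajectory and to its survival probability. Our main result is one asymptotic formula for $\ln S$. It contains $D_H^{\rm eff}$ as a special case and locates the exact point at which that coefficient ceases to apply.

The proofs use several established ideas. The martingale approximation is Gordin's [11], and conditioning on the past of fractional noise has served to control additive functionals in [12, 13]. With these tools the Brownian limit is a short preliminary step. Cutting time into blocks follows the small deviation theory of Mogul'skii [14]. Balancing a rare environment against an eigenvalue goes back to Donsker and Varadhan [15], and the low cost of slow shifts of long-memory noise is familiar from Gaussian persistence problems [16]. It is also well known that steady rotation reduces active diffusion [17].

Section 2 presents the model and the results. Section 3 establishes Brownian limits, including one that is uniform in a superimposed rotation. Section 4 derives the survival probability and discusses its regimes, and Section 5 concludes.

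## 2. Model of active motion and main results

### 2.1. Langevin equation

Let $v_0$ be the swimming speed and $D_H$ the amplitude of the rotational noise. As in [4], we measure time in units of $\tau_H=D_H^{-1/2H}$ and length in units of $v_0\tau_H$. Identifying the plane with $\mathbb C$, the model is

$$\dot{\boldsymbol x}(t)=e^{i\varphi(t)}+\boldsymbol\xi_T(t),\qquad \varphi(t)=\varphi_0+B(t),\qquad \boldsymbol x(0)=0. \tag{1}$$

Here $B$ is a fractional Brownian motion with $\mathbb E B(t)^2=2t^{2H}$, and $\boldsymbol\xi_T$ is an independent white noise with diffusion coefficient $D_T$. The active displacement is $Z(t)=\int_0^te^{i\varphi(s)}ds$.

Put $a=H-\frac12$ and $p=1+2H$. We use the Mandelbrot–Van Ness representation [18]

$$B(t)=c_H\int_{-\infty}^t\big[(t-r)^a-(-r)_+^a\big]\,dW(r),\qquad c_H^2=\frac{2\,\Gamma(p)\sin\pi H}{\Gamma(1+a)^2}. \tag{2}$$

The process $W$ is a two-sided Brownian motion with $W(0)=0$, and $\mathcal F_s$ denotes the history of its increments up to time $s$. Constants $c,C>0$ may change from line to line. We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $c\le f/g\le C$.

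### 2.2. Diffusion at an imposed angular velocity

If $\omega t$ is added to the angle, the velocity autocorrelation at lag $u$ becomes $\cos(\omega u)e^{-u^{2H}}$. Hence $\mathbb E|Z(t)|^2\sim4D(\omega)t$, with

$$D(\omega)=\frac12\int_0^\infty\cos(\omega u)\,e^{-u^{2H}}du,\qquad D(0)=\frac{\Gamma(1/2H)}{4H}=D_H^{\rm eff}. \tag{3}$$

Let $\mathcal S$ be a positive stable variable with $\mathbb Ee^{-\mathcal Su^2}=e^{-|u|^{2H}}$. Then

$$D(\omega)=\tfrac{\sqrt\pi}{4}\,\mathbb E\big[\mathcal S^{-1/2}e^{-\omega^2/4\mathcal S}\big],$$

so $D$ is a positive, decreasing and strictly convex function of $\omega^2$. Define

$$V(\omega)=-\frac{D'(\omega)}{2\omega},\qquad \Phi(\omega)=D(\omega)+\omega^2V(\omega).$$

The function $V$ is positive and decreases with $|\omega|$ from $V(0)=\Gamma(3/2H)/8H$. Convexity gives

$$D(\Omega)\ \ge\ \Phi(\omega)-V(\omega)\Omega^2,\qquad\text{with equality only if }\Omega^2=\omega^2. \tag{4}$$

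The classical tail of the symmetric stable density [19], together with convexity, gives for $|\omega|\to\infty$

$$D(\omega)\sim d_H|\omega|^{-p},\qquad V(\omega)\sim\tfrac p2\,d_H|\omega|^{-p-2},\qquad d_H=\tfrac12\Gamma(p)\sin\pi H. \tag{5}$$

### 2.3. Main results

Let $\mathcal B$ be planar Brownian motion with generator $\Delta$.

**Theorem 1.** *For every $0<H<1$ and $D_T\ge0$, the process $t^{-1/2}\boldsymbol x(xt)$, $0\le x\le1$, converges in law to $(D_T+D_H^{\rm eff})^{1/2}\mathcal B(x)$ as $t\to\infty$. All moments converge as well.*

For confinement we set $D_T=0$. Let $U$ be a bounded connected Lipschitz domain containing the origin, and let $\lambda$ be its lowest Dirichlet eigenvalue of $-\Delta$. Define

$$S(t,R)=\mathbb P\big(Z(s)\in RU\text{ for all }0\le s\le t\big).$$

For $H>\frac12$ the angular velocity has covariance $k(x)=2H(2H-1)|x|^{2H-2}$. Let $\mathcal K\psi(x)=\int_0^1k(x-x')\psi(x')dx'$ act on $L^2(0,1)$, and let $\mu$ be its largest eigenvalue. For $A>0$ set

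$$D_*(A)=\inf_{\psi\in L^2(0,1)}\left\{\int_0^1D(\mathcal K\psi)\,dx+\frac{\langle\psi,\mathcal K\psi\rangle}{2A}\right\},\qquad A_c=\frac{1}{2\mu V(0)}=\frac{4H}{\mu\,\Gamma(3/2H)}. \tag{6}$$

**Theorem 2.** *Let $t\to\infty$ along any sequence, with $R\ge R_0>0$ and $t/R^2\to\infty$. If $H\le\frac12$, assume also that $R\to\infty$. Then*

$$-\ln S(t,R)\sim\frac{\lambda D_*\,t}{R^2}, \tag{7}$$

*where $D_*$ is as follows.*

*(i) For $H\le\frac12$, $D_*=D_H^{\rm eff}$.*

*(ii) For $H>\frac12$, $D_*=D_*(A)$ with $A=\lambda t^{2H-1}/R^2$. One has $D_*(A)=D_H^{\rm eff}$ for $A\le A_c$, and $D_*(A)<D_H^{\rm eff}$ for $A>A_c$.*

*(iii) If $H>\frac12$ and $A\to\infty$, in particular for any fixed $R$, then*

$$-\ln S(t,R)\sim\Lambda_H\Big(\frac{\lambda}{R^2}\Big)^{\frac{2}{3+2H}}t^{\beta},\qquad \beta=\frac{4+2H-4H^2}{3+2H}<1. \tag{8}$$

*Here*

$$\Lambda_H=\frac{p+2}{2}\,p^{-\frac p{p+2}}\,d_H^{\frac2{p+2}}\int_0^1y(x)^{-p}dx,$$

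*and $y$ is the unique positive continuous solution of $y=\mathcal K[y^{-p-1}]$.*

A heuristic balance explains the exponent. Sustaining an angular velocity $\omega$ through the noise costs about $\omega^2t^{2-2H}$ in $-\ln S$. It lowers the cost of confinement to about $t\,\omega^{-p}/R^2$. The sum is smallest for $\omega\asymp A^{1/(p+2)}$. The proof must also show that no other way of surviving is cheaper.

## 3. Statistics of the trajectory

### 3.1. Martingale decomposition

Consider the more general angle

$$\varphi(s)=\theta(s)+c_H\int_0^s(s-r)^a\,dW(r),\qquad s\ge0, \tag{9}$$

where $\theta$ is continuous and $\mathcal F_0$-measurable. Model (1) has this form. Let $\kappa=c_H^2/4H$, and let $P_s(u)=\mathbb E[\varphi(s+u)-\varphi(s)\mid\mathcal F_s]$ be the predicted turning angle. For $r\ge s$,

$$m_s(r):=\mathbb E[e^{i\varphi(r)}\mid\mathcal F_s]=\exp\{i\varphi(s)+iP_s(r-s)-\kappa(r-s)^{2H}\}.$$

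Itô's formula gives $dm_s(r)=ic_H(r-s)^am_s(r)\,dW(s)$. Integrating over $r$ with the stochastic Fubini theorem, we obtain

$$Z(s)=\int_0^s\sigma\,dW+\chi(0)-\chi(s), \tag{10}$$

$$\chi(s)=\int_0^\infty m_s(s+u)\,du,\qquad\sigma(s)=ic_H\int_0^\infty u^a\,m_s(s+u)\,du .$$

Both $|\chi|$ and $|\sigma|$ are bounded by constants that depend only on $H$.

Next, let $F$ be any of $e^{i\varphi}$, $e^{2i\varphi}$, $\sigma$, $\sigma^2$. We claim that $|\mathbb E[F(s+v)\mid\mathcal F_s]|$ is bounded by a fixed integrable function of $v$. For the first three this follows from the formula for $m_s$. For $\sigma^2$, the phase of $m_{s+v}(s+v+u)\,m_{s+v}(s+v+u')$ is Gaussian given $\mathcal F_s$, with variance

$$c_H^2\int_0^v\big[(r+u)^a+(r+u')^a\big]^2dr\ \ge\ 2\kappa\big[(v+u)^{2H}-u^{2H}\big].$$

The conditional mean of this product therefore has modulus at most $e^{-\kappa(v+u)^{2H}-\kappa u'^{2H}}$, which proves the claim. By Young's convolution inequality, every deterministic $g$ satisfies

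$$\mathbb E\Big|\int gF\,ds\Big|^2\le C\int g^2ds,\qquad\text{uniformly in }\theta. \tag{11}$$

### 3.2. Brownian limit

Write $\sigma_\omega$ for the coefficient $\sigma$ when $\varphi(s)=\varphi_0+\omega s+B(s)$. In this case

$$P_s(u)=\omega u+c_H\int_{-\infty}^s\big[(s+u-r)^a-(s-r)^a\big]dW(r),$$

so $|\sigma_\omega(s)|^2$ is stationary and ergodic. Equation (10) and the boundedness of $\chi$ identify its mean as $\lim\mathbb E|Z(t)|^2/t=4D(\omega)$. Thus

$$\frac1t\int_0^{xt}|\sigma_\omega|^2ds\to4D(\omega)x\quad\text{in }L^1. \tag{12}$$

We use the martingale central limit theorem in the following form [20]. Continuous martingales started at zero, whose quadratic covariations converge in probability at each time to those of a Brownian motion, converge in law to it.

*Proof of Theorem 1.* The real and imaginary parts of $\int\sigma\,dW$ have quadratic variations $\frac12\int(|\sigma|^2\pm{\rm Re}\,\sigma^2)$ and covariation $\frac12\int{\rm Im}\,\sigma^2$. Equations (10)–(12) with $\omega=0$ give the limit for $Z$. Since $\sigma$ and $\chi$ are bounded, the Burkholder–Davis–Gundy inequality bounds all moments of $t^{-1/2}\sup_{s\le t}|Z(s)|$. The translational noise adds an independent Brownian motion. ∎

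### 3.3. Brownian limit in the presence of rotation

Fix $0<\gamma<\min(H,1-H)/50$, with $\gamma<H-\frac12$ if $H>\frac12$. For a deterministic $\theta\in C[0,T]\cap C^2(0,T]$, let $\Omega=[\theta(T)-\theta(0)]/T$ be its mean angular velocity. We call $\theta$ *regular* if

$$|\theta''(u)|\le T^{2\gamma}u^{H-\gamma-2},\qquad0<u\le T, \tag{13}$$

and if, in addition, $|\Omega|\le1$ when $H\le\frac12$. Integrating (13) gives

$$|\theta'(u)-\Omega|\le CT^{2\gamma}u^{H-\gamma-1}. \tag{14}$$

For deterministic $g$, let $\mathbb P_g$ be the measure with density $\exp(\int_0^Tg\,dW-\frac12\int_0^Tg^2)$.

**Lemma 3.** *Let $T\to\infty$, and let $\varphi$ be given by (9) with a regular $\theta$ that may depend on $T$. Suppose that $D(\Omega)T$ is bounded away from zero, and put $\hat Z(x)=Z(xT)/\sqrt{D(\Omega)T}$.*

*(a) The pair $(\hat Z,\,W(T)/\sqrt T)$ converges in law to $\mathcal B$ and an independent standard normal variable.*

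*(b) If $g$ depends on $T$ and $\int_0^Tg^2$ stays bounded, then $\hat Z$ converges to $\mathcal B$ under $\mathbb P_g$ as well.*

*Proof.* Extend $\theta$ linearly beyond $T$ with slope $\theta'(T)$. Put $u_0=\lceil T^{1/12}\rceil$ and $D=D(\Omega)$. By (13) and (14), $|\theta''|\le1$ and $\theta'-\Omega\to0$ uniformly on $[u_0,\infty)$. Passing to a subsequence, either $\Omega\to\omega\in\mathbb R$, or $|\Omega|\to\infty$ and $H>\frac12$.

*Step 1: quadratic variations.* We show that, in probability and for each $x\in(0,1]$,

$$\frac1{DT}\int_{u_0}^{xT}|\sigma|^2\to4x,\qquad\frac1{DT}\int_{u_0}^{xT}\sigma^2\to0,\qquad\frac1{\sqrt{DT}}\int_{u_0}^{xT}g\sigma\to0. \tag{15}$$

Suppose first that $\Omega\to\omega$. For $s\ge u_0$, the function $P_s(u)$ differs from its stationary version in Section 3.2 by

$$\theta(s+u)-\theta(s)-\omega u-c_H\int_{-\infty}^0\big[(s+u-r)^a-(s-r)^a\big]dW(r).$$

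The $L^2$ norm of this difference is at most $u\,[o(1)+Cs^{H-1}]$. Hence $|\sigma(s)|^2-|\sigma_\omega(s)|^2\to0$ in $L^1$, uniformly in $s\ge u_0$, and (15) follows from (11) and (12).

Now let $|\Omega|\to\infty$. Fix $s\ge u_0$ and put $\omega=\theta'(s)$ and $\rho(u)=P_s(u)-\omega u$. The bound $|\theta''|\le1$ and the Itô isometry give

$$\|\rho^{(l)}(u)\|_{L^4}\le C(u^{H-l}+u^{2-l}),\qquad l=0,1,2.$$

Consequently $f(u)=u^a(e^{i\rho(u)-\kappa u^{2H}}-e^{-u})$ satisfies $\|f^{(l)}(u)\|_{L^2}\le Cu^{a+H-l}$ for $u\le1$. These norms decay faster than any power as $u\to\infty$. Split the following integral at $u=1/|\omega|$ and integrate the outer part by parts twice:

$$\Big\|\int_0^\infty f(u)e^{i\omega u}du\Big\|_{L^2}\le C\big(|\omega|^{-1-a-H}+|\omega|^{-2}\ln|\omega|\big)=o(|\omega|^{-1-a}).$$

The subtracted term is explicit, since $\int_0^\infty u^ae^{-u+i\omega u}du=\Gamma(1+a)(1-i\omega)^{-1-a}$. Moreover $c_H^2\Gamma(1+a)^2=4d_H$. By (5),

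$$\sigma(s)/\sqrt{4D}=\nu e^{i\varphi(s)}+o(1)\quad\text{in }L^2,\text{ uniformly in }s\ge u_0,$$

with a deterministic $\nu$ of modulus one. Applying (11) to $e^{i\varphi}$ and $e^{2i\varphi}$ proves (15).

*Step 2: the remainder.* Let $M(s)=\int_{u_0}^{\max(s,u_0)}\sigma\,dW$. By (15), $M(xT)/\sqrt{DT}$ converges to $\mathcal B$. We show that $\sup_{s\le T}|Z-M|=o(\sqrt{DT})$ in probability. For bounded $\Omega$, the difference is at most $u_0+C$ by (10).

For $|\Omega|\to\infty$ we use the elementary inequality

$$\Big|\int e^{i\Omega u}F(u)du\Big|\le\frac12\int\big|F(u+\pi/|\Omega|)-F(u)\big|\,du,$$

with $F$ extended by zero outside the range of integration. Over an interval of length $\delta\le1$, the increments of $\varphi(s)-\Omega s$ and of $P_s(u)-\Omega u$ have $L^m$ norm at most $C_mT^{2\gamma}\delta^{1/2}$. Indeed, (14) bounds the deterministic parts, and the Gaussian parts have variance at most $2\delta^{2H}$. Therefore

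$$J_j:=|\chi(j)|+\sup_{0\le u\le1}|Z(j+u)-Z(j)|\quad\text{satisfies}\quad\|J_j\|_{L^m}\le C_mT^{2\gamma}|\Omega|^{-1/2}.$$

The hypothesis on $DT$ gives $|\Omega|^p\le CT$. Hence $|\Omega|^{-1/2}/\sqrt{DT}\le C|\Omega|^HT^{-1/2}\le CT^{-1/6}$. Taking $m=100$,

$$\frac{(u_0+2)\max_{j\le T}J_j}{\sqrt{DT}}=O\big(T^{\frac1{12}+\frac1{100}+2\gamma-\frac16}\big)\to0\quad\text{in probability}.$$

By (10), this controls $Z-M$ at integer times. It also controls the oscillation of $Z$ between them. The oscillation of $M$ over unit intervals is negligible because the rescaled $M$ has a continuous limit.

*Step 3: conclusion.* The last limit in (15), with $g=T^{-1/2}$, shows that the rescaled $M$ and $W$ have vanishing covariation. This proves (a).

The density of $\mathbb P_g$ is bounded in $L^2$, so all the above limits in probability also hold under $\mathbb P_g$. By Girsanov's theorem, $M$ acquires the drift $\int g\sigma$. After rescaling, this drift vanishes for each $x$ by (15). It vanishes uniformly in $x$, because the Cauchy–Schwarz inequality and the first limit in (15) give asymptotic equicontinuity. This proves (b). ∎

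Fix an open disc $O$ centred at the origin with $\bar O\subset U$. In the setting of (9), put $v=D(\Omega)T/R^2$. Let $E_z$ be the event that $z+Z(s)\in RU$ for all $s\le T$.

**Lemma 4.** *There are constants $C_U,c_U>0$ with the following property. Fix $\delta,\eta\in(0,1)$ and $g_0,v_1\ge1$. For all large $T$, all regular $\theta$ and all $R\ge R_0$:*

*(a) If $z\in RU$ and $\int_0^Tg^2\le g_0$, then $\mathbb P_g(E_z)\le C_Ue^{-\lambda v}+\delta$.*

*(b) If $z\in RO$ and $1\le v\le v_1$, then*

$$\mathbb P\big(E_z,\ z+Z(T)\in RO,\ |W(T)|\le\eta\sqrt T\big)\ge c_U\eta\,e^{-\lambda v}.$$

*Proof.* For Brownian motion, the Dirichlet heat kernel gives two standard bounds. The probability of staying in $U$ up to time $v$ is at most $Ce^{-\lambda v}$ from any starting point. For $v\ge1$, the probability of staying in $U$ and ending in $O$ is at least $ce^{-\lambda v}$ from any point of $\bar O$. Since $U$ is Lipschitz, the exit times from $U$ and $\bar U$ agree almost surely.

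Part (a) is trivial for $v\le1$ if $C_U\ge e^\lambda$. For $v\ge1$ we have $D(\Omega)T\ge R_0^2$, so Lemma 3 applies. From a sequence violating either assertion, extract a subsequence along which $z/R$ converges and $v$ has a limit in $[1,\infty]$. If this limit is finite, the portmanteau theorem and the Brownian bounds give a contradiction. If it is infinite, $E_z$ confines $\hat Z$ to a shrinking disc, so its probability tends to zero. ∎

## 4. Survival in a bounded domain

### 4.1. The optimal rotation

In this subsection $H>\frac12$, and we put $L=(1+A)^{1/(p+2)}$. The Euler–Lagrange equation of (6) is

$$w=\mathcal K\psi,\qquad\psi=2AV(w)\,w. \tag{16}$$

Its analysis resembles that of sublinear elliptic problems [21].

**Proposition 5.** *For $A\le A_c$ set $w_A=\psi_A=0$. For $A>A_c$, equation (16) has a unique positive continuous solution $(w_A,\psi_A)$. In both cases $\psi_A$ minimizes (6), and*

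$$D_*(A)=\int_0^1\Phi(w_A)\,dx,\qquad\langle f,\mathcal Kf\rangle\le\int_0^1\frac{f^2\,dx}{2AV(w_A)}\quad\text{for all }f\in L^2. \tag{17}$$

*Uniformly in $A$, one has $1+w_A\asymp L$, $0\le\psi_A\le CL$ and $D_*(A)\asymp L^{-p}$. The functions $w_A/L$ are equicontinuous.*

*Proof. Existence.* Let $f_1$ be the principal eigenfunction of $\mathcal K$, which is continuous and strictly positive. The function $2AV(w)w=-AD'(w)$ is bounded, and it is positive for $w>0$. If $A>A_c$, it exceeds $w/\mu$ for small $w>0$. The compact map $w\mapsto\mathcal K[2AV(w)w]$ therefore preserves the set $\{\epsilon f_1\le w\le w_+\}\subset C[0,1]$, for $w_+$ large and then $\epsilon$ small. Schauder's theorem gives a solution.

*Optimality.* For $A\le A_c$, the inequality in (17) follows from the definition of $\mu$. For any positive solution $(w,\psi)$, integrate

$$2|f(x)f(x')|\le f(x)^2\frac{\psi(x')}{\psi(x)}+f(x')^2\frac{\psi(x)}{\psi(x')}$$

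against $k(x-x')$. This gives $\langle f,\mathcal Kf\rangle\le\int f^2w/\psi$, which is the required inequality.

Now let $\tilde w=\mathcal K\tilde\psi$ be any competitor and take $f=2AV(w)\tilde w$. The Cauchy–Schwarz inequality for the form $\langle\cdot,\mathcal K\cdot\rangle$ gives $2A\int V(w)\tilde w^2\le\langle\tilde\psi,\mathcal K\tilde\psi\rangle$. By (4), the functional in (6) is then at least $\int\Phi(w)$. Equality holds at $\tilde\psi=\psi$, and it requires $\tilde w^2=w^2$. This proves minimality and uniqueness.

*Bounds.* Let $A>A_c$ and $m=\min w_A$. Since $k\ge k(1)$ on $[-1,1]$, we have $m\ge k(1)\int\psi_A$. Thus $\int w_A\le C\int\psi_A\le C'm$, and $w_A\le2C'm$ on at least half of the interval. On that set $\psi_A\ge2AV(2C'm)m$, so $AV(2C'm)\le1/k(1)$.

By (5) this gives $1+m\ge cL$, and then $\psi_A\le CA(1+m)^{-p-1}\le CL$. The remaining assertions follow from (5) and from the fact that $\mathcal K$ maps bounded sets of $L^\infty$ to bounded equicontinuous sets. For $A\le A_c$ they are immediate. ∎

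Taking $\Omega=0$ in (4) shows that $\Phi(w)<D(0)$ for $w\ne0$. This proves the dichotomy in Theorem 2(ii).

As $A\to\infty$, the functions $w_A/(pd_HA)^{1/(p+2)}$ are equicontinuous and bounded away from zero and infinity. By (5), each limit point solves $y=\mathcal K[y^{-p-1}]$. The uniqueness argument above applies with $|\omega|^{-p}$ in place of $D$, so the limit is unique. Hence

$$D_*(A)\sim\frac{p+2}2\,d_H\,(pd_HA)^{-\frac p{p+2}}\int_0^1y^{-p}dx,$$

which turns (7) into (8). It remains to prove (7).

### 4.2. Division into blocks

For $H\le\frac12$ we use the conventions $L=1$ and $w_A=0$. Fix a large number $b$ and define

$$N=\frac{\lambda t}{R^2L^p},\qquad n=\lfloor N/b\rfloor,\qquad T=\frac tn,\qquad t_j=jT.$$

The right-hand side of (7) is of order $N$. For $H>\frac12$,

$$t^{2-2H}L^2=N\,\frac{1+A}{A}. \tag{18}$$

The hypotheses of Theorem 2 imply $N\to\infty$. For $A\le1$ this holds because $N\asymp t/R^2$, and for $A\ge1$ it follows from (18). They also imply $T\sim bR^2L^p/\lambda\to\infty$, because bounded $R$ forces $A\to\infty$. Below, the constants $c,C$ do not depend on $b$, $\varepsilon$ or $\eta$.

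Given $\mathcal F_{t_j}$, the angle on the block $[t_j,t_{j+1}]$ has the form (9), with $\theta=\varphi(t_j)+\Theta_j$ and

$$\Theta_j(u)=\mathbb E[B(t_j+u)-B(t_j)\mid\mathcal F_{t_j}].$$

We write $\Omega_j=\Theta_j(T)/T$. Integration by parts in (2) gives

$$\Theta_j'(u)=c_Ha(1-a)\int_0^\infty(u+r)^{a-2}\big[W(t_j)-W(t_j-r)\big]dr. \tag{19}$$

To measure the roughness of the past, define for $j\in\mathbb Z$

$$X_j=\sup_{t_j\le s<s'\le t_{j+1}}\frac{|W(s')-W(s)|}{T^\gamma(s'-s)^{1/2-\gamma}},\qquad Y_j=\sum_{m\ge1}m^{-q}X_{j-m}.$$

Here $q=\frac32$ for $H\ge\frac12$, and $q=\frac32-H>1$ for $H<\frac12$. The $X_j$ are independent, with a common law that does not depend on $T$ and has Gaussian tails.

The bracket in (19) is at most $T^\gamma r^{1/2-\gamma}X_{j-1}$ in modulus for $r\le T$. For $r\le mT$ it is at most $\sqrt T\sum_{l=1}^mX_{j-l}$. Inserting these bounds in (19) and in its derivative yields

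$$|\Theta_j''(u)|\le CY_jT^\gamma u^{H-\gamma-2}\quad(0<u\le T),\qquad|\Theta_j'(T)|\le CY_jT^{H-1}\quad\text{if }H\le\tfrac12. \tag{20}$$

We call block $j$ *good* if $Y_j\le T^{\gamma/2}$. On a good block, for large $T$, the function $\Theta_j$ satisfies (13) with an extra factor $\frac12$, and $\Omega_j-\Theta_j'(T)=o(1)$. If $H\le\frac12$, then also $\Omega_j=o(1)$.

Let $n_{\rm bad}$ count the remaining blocks with $0\le j<n$. The sum $\sum_{j=0}^{n-1}Y_j$ is a combination of the $X_l$ with bounded nonnegative coefficients of total weight at most $Cn$. Its exponential therefore has mean at most $e^{Cn}$, and Markov's inequality gives

$$\mathbb P(n_{\rm bad}\ge n/b)\le\exp\big(Cn-nT^{\gamma/2}/b\big). \tag{21}$$

This is smaller than $e^{-KN}$ for every fixed $K$, once $t$ is large.

### 4.3. Upper bound on the survival probability

Let $w_j$ be the maximum of $w_A$ on $I_j=[j/n,(j+1)/n]$. Set

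$$\Phi_j=\frac{\lambda T}{R^2}\Phi(w_j),\qquad\alpha_j=\frac{\lambda T}{R^2}V(w_j),$$

except that $\alpha_j=0$ if $H\le\frac12$. By (5) and Proposition 5,

$$\Phi_j,\ \alpha_j\le C_0b,\qquad\sum_j\Phi_j\sim\frac{\lambda D_*t}{R^2}.$$

Fix $\varepsilon\in(0,1)$ and put $r_j=(1-\varepsilon)(\Phi_j-\alpha_j\Omega_j^2)$, so that $r_j\le C_0b$. On a good block we have $\lambda D(\Omega_j)T/R^2\ge r_j$. This follows from (4) if $H>\frac12$, and from $\Omega_j=o(1)$ otherwise.

Take any deterministic $g\in L^2(-\infty,t)$. Let $\mathbf 1_j$ indicate that $Z$ lies in $RU$ throughout block $j$, and let $\int_j$ denote integration over that block. We claim that

$$\mathbb E\Big[\mathbf 1_j\,e^{\int_jg\,dW-\frac12\int_jg^2}\,\Big|\,\mathcal F_{t_j}\Big]\le(C_U+1)\exp\Big(-r_j+C_0b\,\mathbf 1_{\{j\text{ bad}\}}+\frac\varepsilon2\int_jg^2\Big).$$

If the block is good and $\int_jg^2\le2C_0b/\varepsilon$, this is Lemma 4(a) with $\delta=e^{-C_0b}$. In every other case the left side is at most one and the right side is at least one.

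Let $\mathbf 1_{\rm surv}=\prod_j\mathbf 1_j$. Conditioning successively on the blocks, and finally integrating over negative times, we find

$$\mathbb E\Big[\mathbf 1_{\rm surv}\exp\Big(\sum_jr_j-C_0b\,n_{\rm bad}+\int g\,dW\Big)\Big]\le(C_U+1)^n\exp\Big(\frac{1+\varepsilon}2\int g^2\Big). \tag{22}$$

For $H\le\frac12$ we take $g=0$. For $H>\frac12$ we remove the quadratic terms in $\sum_jr_j$ by averaging over $g$.

By (2), the increment $[B(t_{j+1})-B(t_j)]/T$ is a Wiener integral with a nonnegative kernel. Restricting that kernel to times before $t_j$ gives a kernel $g_j$ with $\Omega_j=\int g_j\,dW$. Therefore

$$0\le\mathbb E\,\Omega_j\Omega_l\le n^2t^{2H-2}\langle\mathbf 1_{I_j},\mathcal K\mathbf 1_{I_l}\rangle.$$

Define the positive semidefinite matrix $\mathsf Q_{jl}=2\sqrt{\alpha_j\alpha_l}\,\mathbb E\,\Omega_j\Omega_l$. For $\zeta\in\mathbb R^n$, apply (17) to $f=n\sum_j\sqrt{2\alpha_j}\,|\zeta_j|\mathbf 1_{I_j}$. Since $V(w_A)\ge V(w_j)$ on $I_j$,

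$$\zeta^{\mathsf T}\mathsf Q\zeta\le t^{2H-2}\sum_j\frac{n\alpha_j\zeta_j^2}{AV(w_j)}=|\zeta|^2.$$

Thus $\|\mathsf Q\|\le1$. Also ${\rm tr}\,\mathsf Q\le4C_0b\,nT^{2H-2}=o(n)$.

Now choose $g=\sum_j\zeta_j\sqrt{2(1-\varepsilon)\alpha_j}\,g_j$ in (22), and average over independent standard normal $\zeta_j$. On the left, the average of $e^{\int g\,dW}$ is $\exp[(1-\varepsilon)\sum_j\alpha_j\Omega_j^2]$, which cancels the quadratic terms exactly. On the right, the average of the exponential is

$$\det\big[1-(1-\varepsilon^2)\mathsf Q\big]^{-1/2}\le\exp\big({\rm tr}\,\mathsf Q/2\varepsilon^2\big)=e^{o(n)}.$$

For every $H$ we conclude that

$$S(t,R)\le\mathbb P(n_{\rm bad}\ge n/b)+\exp\Big[-(1-\varepsilon)\sum_j\Phi_j+Cn\Big].$$

Use (21) and $n\le N/b$. Letting $t\to\infty$, then $b\to\infty$ and $\varepsilon\to0$, gives

$$-\ln S\ge(1-o(1))\,\lambda D_*t/R^2.$$

### 4.4. Lower bound on the survival probability

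Fix small $\varepsilon,\eta>0$, and take $b$ large. We first impose the optimal rotation by a change of measure. If $H\le\frac12$ or $A\le A_c$, no change is needed, and we set $h=0$ and $\Xi=0$.

Otherwise, cut off $\psi_A$ near the endpoints and mollify it. Since $k$ is locally integrable, this gives $\tilde\psi\in C_c^\infty(0,1)$ with

$$|\tilde\psi|\le CL,\qquad|\tilde\psi'|\le C_\varepsilon L,\qquad|\mathcal K\tilde\psi-w_A|\le\varepsilon L.$$

Define

$$h(s)=\int_0^s(\mathcal K\tilde\psi)(r/t)\,dr,\qquad\Xi=t^{1-2H}\int_0^t\tilde\psi(s/t)\,dB(s)=-t^{-2H}\int_0^t\tilde\psi'(s/t)B(s)\,ds .$$

Then $\mathbb E[\Xi B(s)]=h(s)$. Let $Z^h$ be the trajectory with angle $\varphi_0+B+h$. The Cameron–Martin formula reads

$$S(t,R)=\mathbb E\Big[\mathbf 1_{\{Z^h\text{ stays in }RU\}}\,e^{-\Xi-\frac12\mathbb E\Xi^2}\Big]. \tag{23}$$

For $A>A_c$, equation (18) gives $t^{2-2H}L^2\asymp N$, so

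$$\tfrac12\mathbb E\Xi^2=\tfrac12t^{2-2H}\langle\tilde\psi,\mathcal K\tilde\psi\rangle=\frac{\lambda t}{R^2}\,\frac{\langle\psi_A,\mathcal K\psi_A\rangle}{2A}+O(\varepsilon N). \tag{24}$$

It also gives $n\ge cLT^{2-2H}/b$, and therefore $|h''|\le C_\varepsilon L/t\le C_\varepsilon b\,T^{2H-3}$. For large $t$, adding $h$ thus preserves regularity on every good block.

We now construct an event on which $Z^h$ survives. Put $G_j=[W(t_{j+1})-W(t_j)]/\sqrt T$. Let $\mathcal E_{-1}\in\mathcal F_0$ be the event that

$$Y_0\le T^{\gamma/4},\qquad\sup_{s\ge T}|\Theta_0'(s)|\le\eta.$$

Its probability tends to one. Indeed, by (19) and scaling, the supremum has the law of $T^{H-1}$ times a finite random variable.

For $0\le j<n$, let $\mathcal E_j$ be the event that:

- $Z^h$ stays in $RU$ during block $j$ and ends the block in $RO$;
- $X_j\le T^{\gamma/4}$ and $|G_j|\le\eta$.

Suppose that $\mathcal E_{-1},\dots,\mathcal E_{j-1}$ occur. Then $Y_j\le CT^{\gamma/4}$, so block $j$ is good. We claim that for large $t$

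$$|\Omega_j|\le C\eta L. \tag{25}$$

For $H\le\frac12$ this follows from (20). For $H>\frac12$, write

$$\Theta_j'(T)=\Theta_0'(t_{j+1})+c_Ha\int_0^{t_j}(t_{j+1}-r)^{a-1}dW(r).$$

After integration by parts, block $j-m$ contributes at most $CT^{a-1/2}(m^{a-1}|G_{j-m}|+m^{a-2}X_{j-m})$ to this integral. Summing over $m$,

$$|\Theta_j'(T)|\le\eta+C\eta\,t^aT^{-1/2}+CT^{H-1}Y_j.$$

By (18), $t^{2a}/T=nt^{2H-2}\le L^2$. This proves (25).

The shifted angle on block $j$ therefore has a regular $\theta$, with mean angular velocity $w_A(j/n)+O((\varepsilon+\eta)L)$. From (5) we have $|D'(\omega)|/D(\omega)\le C/(1+|\omega|)$. Since $1+w_A\asymp L$, the parameter $v$ of Lemma 4 on this block equals

$$v_j=\big[1+O(\varepsilon+\eta)\big]\,D\big(w_A(j/n)\big)\frac T{R^2}\ \asymp\ b.$$

Lemma 4(b), together with $\mathbb P(X_j>T^{\gamma/4})\to0$, gives $\mathbb P(\mathcal E_j\mid\mathcal F_{t_j})\ge\frac12c_U\eta\,e^{-\lambda v_j}$. Multiplying these bounds, the event $\mathcal E=\bigcap_{j=-1}^{n-1}\mathcal E_j$ satisfies

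$$-\ln\mathbb P(\mathcal E)\le\frac{\lambda t}{R^2}\int_0^1D(w_A)\,dx+C(\varepsilon+\eta)N+n\ln\frac{C}{\eta}+o(N). \tag{26}$$

It remains to bound $\Xi$ on $\mathcal E$ when $H>\frac12$. On block $j$, the increment $B(t_j+u)-B(t_j)$ is the sum of $\Theta_j(u)$ and $c_H\int_0^u(u-r)^adW(t_j+r)$. The first term is at most $C\eta LT$ in modulus, by (14) and (25). The second is at most $c_HT^HX_j=o(T)$, by integration by parts. Hence $\sup_{s\le t}|B(s)|\le C\eta Lt$. For $A>A_c$ this gives

$$|\Xi|\le C_\varepsilon\eta L^2t^{2-2H}\le C_\varepsilon'\eta N.$$

Restrict (23) to $\mathcal E$, and combine (24), (26) and the minimality of $\psi_A$:

$$-\ln S\le\frac{\lambda D_*t}{R^2}+N\Big[C\varepsilon+C_\varepsilon''\eta+\frac1b\ln\frac C\eta+o(1)\Big].$$

Letting $t\to\infty$, $b\to\infty$, $\eta\to0$ and $\varepsilon\to0$, in this order, completes the proof of Theorem 2. ∎

### 4.5. Regimes of escape

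Theorem 2 separates two kinds of behaviour.

**I) Antipersistent or white noise, $H\le\frac12$.** The theorem holds however slowly $R$ diverges. Thus both the lower and the upper limit of $-R^2t^{-1}\ln S$ as $t\to\infty$ approach $\lambda D_H^{\rm eff}$ as $R\to\infty$. Any bounded domain lies inside a large disc, so its survival probability decays at least exponentially.

**II) Persistent noise, $H>\frac12$.** In a large domain, the diffusive prediction for $\ln S$ holds from $t\gg R^2$ up to

$$t_c=\big(A_cR^2/\lambda\big)^{1/(2H-1)}.$$

This time is much longer than $R^2$. The prediction fails as soon as $t/t_c$ exceeds one by a fixed amount, and for $t\gg t_c$ the law (8) applies. In particular, the exit time from any fixed domain has finite moments of all orders but no exponential moment. The exponent $\beta$ decreases from $1$ to $\frac25$ as $H$ increases from $\frac12$ to $1$.

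The threshold is easy to estimate. The function $\mathcal K1(x)=2H[x^{2H-1}+(1-x)^{2H-1}]$ has mean $2$ and maximum $H2^{3-2H}$. Hence $2\le\mu\le H2^{3-2H}<2.13$, which fixes $A_c$ to within $7\%$. For $H=\frac34$, for example, $\sqrt2\le A_c\le\frac32$ and $\beta=\frac{13}{18}$.

## 5. Summary and final remarks

The linear growth of the mean-squared displacement found in [4] extends to a Brownian limit of the whole trajectory, for every Hurst exponent. The survival probability shows how far this description reaches. Without persistent noise, the active diffusion coefficient governs escape from large domains at all times beyond the diffusive one. With persistent noise, it does so only up to $t_c$. After that time it is replaced by $D_*(A)$, and the decay becomes a stretched exponential.

Above the threshold, the optimal probability is attained by trajectories that circle with angular velocity $\pm w_A(s/t)$, although the model has no preferred handedness. This suggests that the loops seen in the simulations of [4] control late escape. We have not proved a limit theorem for the trajectory conditioned on survival.

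Theorem 2 concerns the leading order of $\ln S$ for $D_T=0$. Translational noise, subleading factors, and the exact rate in a fixed domain for $H\le\frac12$ are left open.
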